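\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\OPTIR}{\OPT^{\mathsf{IR}}}
\newcommand{\OPTST}{\OPT^{\mathsf{stable}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Short Proofs and Tight Bounds for Incentive-Aware Collaboration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haghtalab, Qiao, and Yang showed that a platform can lower the total workload of strategic agents in a collaboration network by controlling what they learn about their positions. With $n$ agents, persuasive signaling approximates the optimal workload within a factor of $\Theta(\sqrt n)$ on unit-weight graphs. It approximates the optimal individually rational workload within $\Theta(n^{2/3})$ when edge weights are bounded away from zero, and within $O(n^{3/4})$ in general.

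We give short, self-contained proofs of these bounds, with explicit constants, and of the accompanying theorems on strict improvement over full disclosure. On unit-weight graphs, a one-line duality inequality shows that any maximal independent set can serve in the construction. On weighted graphs, completing a square replaces the case analysis in the lower bound. The simpler argument also proves that the ratio $n^{3/4}$ is tight, as those authors conjectured.
\end{abstract}

\section{Introduction}

When effort on one task also helps related tasks, a few well-placed agents can do the work of many. They may be unwilling to do so. Consider the \emph{double star}: two adjacent centers, each with $k$ leaves of its own. Every vertex needs one unit of effort from itself and its neighbors combined. If both centers supply one unit, all needs are met. But each center is then covered by the other and would rather stop, and every equilibrium has total effort $\Omega(k)$.

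Haghtalab, Qiao, and Yang~\cite{HQY} proposed to close part of this gap with information. In their model the agents know the network, but only the platform knows who sits where. The platform privately recommends an effort to each agent. Its scheme is \emph{persuasive} if the agents are willing to obey, and its \emph{cost} is the expected total effort. This paper gives simpler proofs of their results on how small that cost can be.

\subsection{Our Contribution}

Let $\OPT$ be the least total effort that meets every need. Let $\OPTIR$ be the same minimum when nobody supplies more than one unit, and $\OPTST$ the minimum over equilibria. The main results of~\cite{HQY} are the following two theorems, to which we add explicit constants.

\begin{theorem}\label{thm:unit}
Every unit-weight graph has a persuasive binary scheme of cost at most $(1+\sqrt n)\,\OPT$. On the double star, $\OPT\le2$ and every persuasive scheme has cost $\Omega(\sqrt n)$.
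\end{theorem}

\begin{theorem}\label{thm:weighted}
Every weighted graph has a persuasive ternary scheme of cost at most $12\,n^{3/4}(\OPTIR)^{1/2}$. If all edge weights are at least $\delta\in(0,1]$, it has one of cost at most $12\,(n\cdot\OPTIR)^{2/3}\delta^{-1/3}$. On an infinite family of graphs with all edge weights $1/2$, $\OPTIR\le2$ and every persuasive scheme has cost $\Omega(n^{2/3})$.
\end{theorem}

Their other two headline theorems take only a few more lines.

\begin{theorem}\label{thm:unit-strict}
A unit-weight graph with $\OPT<\OPTST$ has a persuasive binary scheme of cost less than $\OPTST$.
\end{theorem}

\begin{theorem}\label{thm:weighted-strict}
A weighted graph with $\OPTIR<\OPTST$ has a persuasive scheme with at most $n+1$ signals and cost less than $\OPTST$.
\end{theorem}

Our proof of the $\Omega(n^{2/3})$ bound works unchanged for smaller edge weights. It therefore settles a question posed in~\cite[Section~4]{HQY}.

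\begin{theorem}\label{thm:new}
On an infinite family of weighted graphs, $\OPTIR\le2$ and every persuasive scheme has cost $\Omega(n^{3/4})$.
\end{theorem}

The simplification has three sources.
\begin{itemize}
\item \emph{Unit-weight upper bound.} The original proof takes a dominating set from an integrality-gap theorem and chooses an independent set in its complement. We use an arbitrary maximal independent set and no integrality gap. One calculation then gives both this bound and Theorem~\ref{thm:unit-strict}.
\item \emph{Weighted upper bounds.} The original proof solves the constraints for four parameters and then optimizes over the graph's density. We track a single quantity, the total slack, and fix a single parameter in advance.
\item \emph{Weighted lower bound.} The original proof projects the scheme to a smaller space, eliminates the signal $1$, and verifies a dual solution built from $\theta/(1-\theta)$ in three cases with subcases. We combine two constraints into a square and apply the same counting lemma as for the double star.
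\end{itemize}

\subsection{Related Works}

\paragraph{Collaboration among strategic agents.}
The model, which builds on Blum et al.~\cite{BHPS}, and Theorems~\ref{thm:unit}--\ref{thm:weighted-strict} are due to~\cite{HQY}. We know of no other proofs of these theorems. We keep many ideas from that paper: slacks, independent rounding, the use of exponential clocks (see also~\cite{BNS}), the three plans of the ternary scheme, the shapes of the hard graphs, and summing slacks above a threshold. Lemmas~\ref{lem:slack}--\ref{lem:round} are versions of its lemmas. Lemma~\ref{lem:waste} extends to weighted graphs an inequality that it proves for unit weights, by an iterative construction, and uses only for strict improvement. We prove all of these facts here. With full information and unit weights, the equilibria are those of the public goods game of Bramoull\'e and Kranton~\cite{BK}, who noted the role of maximal independent sets.

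\paragraph{Information design.}
The framework is Bayesian persuasion~\cite{KG} with private signals~\cite{AB}. Multiplying each agent's obedience condition by her action, as we do in Section~\ref{sec:wl}, is standard in games with linear best responses; see Bergemann and Morris~\cite{BM} and Miyashita and Ui~\cite{MU}.

\subsection{Structure of the paper}
Section~\ref{sec:model} recalls the model, Section~\ref{sec:tools} proves the common tools, and Section~\ref{sec:disc} discusses what remains. Sections~\ref{sec:uu} and~\ref{sec:ul} prove Theorems~\ref{thm:unit} and~\ref{thm:unit-strict}. Sections~\ref{sec:wu} and~\ref{sec:wl} prove Theorems~\ref{thm:weighted}, \ref{thm:weighted-strict}, and~\ref{thm:new}. Beyond elementary probability, the only outside result we use is Tur\'an's theorem.

\section{Model}\label{sec:model}

\subsection{Collaboration system and benchmarks}
An instance is a set $V$ of $n$ tasks and a symmetric matrix $W\in[0,1]^{V\times V}$ with unit diagonal. Distinct $u,v$ with $W_{uv}>0$ form an edge of weight $W_{uv}$. The graph is \emph{unit-weight} if $W$ is a $0/1$ matrix. We write $|y|=\sum_v y_v$ for a vector $y\ge0$, and $\one_S$ for the indicator vector of $S\subseteq V$.

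An effort vector $y\ge0$ is \emph{feasible} if $Wy\ge\one$. It is \emph{stable} if, in addition, $(Wy)_v=1$ whenever $y_v>0$; this forces $y\le\one$. The benchmarks $\OPT$, $\OPTIR$, and $\OPTST$ are the minima of $|y|$ over feasible vectors, feasible vectors in $[0,1]^V$, and stable vectors, respectively.

Throughout, $\tau=\OPTIR$, and $x\in[0,1]^V$ is a feasible vector with $|x|=\tau$. Note that $\tau\ge(Wx)_v\ge1$. In a unit-weight graph, truncating efforts at $1$ preserves feasibility, so $\tau=\OPT$.

\subsection{Information design and signaling schemes}
Agents are assigned to tasks by a uniformly random bijection $\pi:[n]\to V$, seen only by the platform. A \emph{signaling scheme} draws a vector $s\in[0,1]^V$ from a finitely supported distribution that may depend on $\pi$. Agent $i$ is told only $s_{\pi(i)}$. The scheme is \emph{persuasive} if, for every agent $i$ and every signal $\theta$ that she receives with positive probability,
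\[
\E\big[(Ws)_{\pi(i)}\mid s_{\pi(i)}=\theta\big]\ge1,\qquad\text{with equality if }\theta>0.
\]
Its \emph{cost} is $\E|s|$. It is \emph{binary} or \emph{ternary} if it uses at most two or three signal values, counting $0$. All schemes that we construct draw $s$ independently of $\pi$. The lower bounds hold for all schemes.

\section{Technical Overview and Structural Results}\label{sec:tools}

\subsection{Structural results}

\begin{definition}
For a scheme $s$, let $r_v=(Ws)_v-1$. The \emph{slack} at signal $\theta$ and the \emph{total slack} are
\[
\Delta_\theta=\E\sum_{v:\,s_v=\theta}r_v,\qquad \sigma=\sum_\theta\Delta_\theta=\E[\one^\top Ws]-n.
\]
The scheme is \emph{balanced} if $\Delta_\theta=0$ for all $\theta>0$. In that case $\sigma=\Delta_0$.
\end{definition}

\begin{lemma}\label{lem:slack}
A persuasive scheme is balanced and has $\sigma\ge0$. The converse holds if $s$ is independent of $\pi$.
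\end{lemma}
\begin{proof}
Since $\pi$ is a bijection, $\Delta_\theta=\sum_i\E[r_{\pi(i)}\one\{s_{\pi(i)}=\theta\}]$. Persuasiveness says that every summand is nonnegative, and zero if $\theta>0$. If $s$ is independent of $\pi$, every summand equals $\Delta_\theta/n$.
\end{proof}

Costs and slacks are linear in the distribution of $s$. In particular, a mixture of balanced schemes is balanced. For $S\subseteq V$, define its \emph{coverage} and \emph{overlap} by
\[
d(S)=\one^\top W\one_S,\qquad e(S)=\sum_{u,v\in S,\ u\ne v}W_{uv}=\one_S^\top W\one_S-|S|.
\]

\begin{lemma}[The scheme of a random set]\label{lem:set}
Let $S$ be a random set with $a=\E|S|>0$, and let $\alpha=a/(a+\E e(S))\le1$. The scheme $s=\alpha\one_S$ is balanced, costs at most $a$, and has total slack $\alpha\,\E d(S)-n$.
\end{lemma}
\begin{proof}
We have $\Delta_\alpha=\E[\alpha\one_S^\top W\one_S-|S|]=\alpha(a+\E e(S))-a=0$. The other claims are immediate.
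\end{proof}

We call this the \emph{scheme of $S$}, and $\alpha$ its \emph{level}. From now on, $R$ is the random set that contains each $v$ independently with probability $x_v$.

\begin{lemma}[Rounding]\label{lem:round}
$\E|R|=\tau$, \ $\E d(R)\ge n$, \ and \ $\E e(R)\le\tau^2$.
\end{lemma}
\begin{proof}
The three expectations are $|x|$, $\one^\top Wx$, and $\sum_{u\ne v}W_{uv}x_ux_v$.
\end{proof}

\begin{lemma}[Excess effort gives slack]\label{lem:waste}
Every feasible $y$ satisfies $\one^\top Wy-n\ge|y|-\tau$.
\end{lemma}
\begin{proof}
Since $Wy\ge\one$, $x\le\one$, and $Wx\ge\one$,
\[
\one^\top(Wy-\one)\ \ge\ x^\top(Wy-\one)\ =\ y^\top Wx-\tau\ \ge\ |y|-\tau.\qedhere
\]
\end{proof}

The last lemma serves all the lower bounds. Given $\eps$, call a vertex $v$ \emph{high} if $s_v\ge1-\eps$, and \emph{needy} if it is high and $r_v<0$. Let $N$ be the number of needy vertices.

\begin{lemma}[Counting needy vertices]\label{lem:needy}
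Let $0<\eps\le1/3$, and let $c,c'$ be joined by an edge of weight at least $1/2$. If a persuasive scheme has $\Pr[s_c+s_{c'}\ge2-\eps]\ge1/2$, then $\E N\ge1/(4\eps)$.
\end{lemma}
\begin{proof}
By balance, the sum of $r_v$ over the high vertices has expectation zero. Its negative terms come from the needy vertices, and each is at least $s_v-1\ge-\eps$. With probability at least $1/2$, both $c$ and $c'$ are high and $r_c+r_{c'}\ge\frac32(2-\eps)-2\ge\frac12$. The positive terms therefore contribute at least $1/4$ in expectation, so $\eps\,\E N\ge1/4$.
\end{proof}

\subsection{Overview of the proofs}
The set $R$ is small and has enough coverage. Its overlap, however, pushes its level below $1$, which can make the total slack negative. Occasionally replacing $R$ by a large set with little overlap brings the level close to $1$. With unit weights, Lemma~\ref{lem:waste} shows that a large maximal independent set also supplies the missing slack. With general weights, the slack comes from a third signal, sent to $V\setminus R$.

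For the lower bounds, we show that a cheap scheme must often ask two adjacent centers for almost full effort. Lemma~\ref{lem:needy} then demands many needy vertices, and a cheap scheme cannot have so many.

\section{Discussion and Future Directions}\label{sec:disc}

With Theorem~\ref{thm:new}, the worst-case ratio is known up to a constant factor in all three graph classes. Theorem~\ref{thm:wl} also shows that the dependence $\delta^{-1/3}$ is optimal for $\delta$ from order $n^{-1/4}$ up to $1/2$. Our hard graphs have constant $\OPTIR$, so they do not determine the best dependence on $\OPTIR$. We also do not address the question in~\cite{HQY} of how few signals suffice in Theorem~\ref{thm:weighted-strict}.

That paper has supplementary results that are not part of the four theorems above and are not reproved here. These include a unit-weight lower bound for larger $\OPT$, a lower bound for binary schemes on weighted graphs, and explicit formulas for the gain over $\OPTST$.

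\section{Upper Bounds for Unit-Weight Graphs}\label{sec:uu}

\begin{lemma}\label{lem:mix}
Let $I$ be a random independent set whose vector of marginals $y=\E\one_I$ is feasible. Let $\lambda\in[0,1]$ and $a=\lambda\tau+(1-\lambda)|y|$. If
\begin{equation}\label{eq:mix}
a(a-\tau)\ge\lambda n\tau^2,
\end{equation}
then there is a persuasive binary scheme of cost at most $a$.
\end{lemma}
\begin{proof}
Let $S$ be $R$ with probability $\lambda$ and $I$ otherwise. Then $\E|S|=a$. By Lemmas~\ref{lem:round} and~\ref{lem:waste},
\[
\E e(S)\le\lambda\tau^2,\qquad \E d(S)\ge n+(1-\lambda)(|y|-\tau)=n+a-\tau.
\]
So the scheme of $S$ has total slack at least $a(n+a-\tau)/(a+\lambda\tau^2)-n$. This is nonnegative by~\eqref{eq:mix}.
\end{proof}

\subsection{Approximating the optimum}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unit}]
Let $I$ be any maximal independent set. Then $\one_I$ is feasible, so $|I|\ge\tau$. If $|I|\le(1+\sqrt n)\tau$, apply Lemma~\ref{lem:mix} with $\lambda=0$. Otherwise choose $\lambda$ so that $a=(1+\sqrt n)\tau$. Then $a(a-\tau)\ge n\tau^2$, and the lemma applies again.
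\end{proof}

\subsection{Strict improvement upon full revelation}
\begin{proof}[Proof of Theorem~\ref{thm:unit-strict}]
Let $y$ be stable with $|y|=\OPTST>\tau$. Give each $v$ with $y_v>0$ an independent exponential clock of rate $y_v$. Let $I$ consist of the vertices whose clock rings before that of every neighbor. Then $I$ is independent, and $\Pr[v\in I]=y_v/(Wy)_v=y_v$ whenever $y_v>0$. Thus $\E\one_I=y$. Inequality~\eqref{eq:mix} is strict at $\lambda=0$, so it holds for some $\lambda>0$, where $a<|y|$.
\end{proof}

\section{Lower Bounds for Unit-Weight Graphs}\label{sec:ul}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unit}]
Take the double star with centers $c,c'$ and $n=2k+2$ vertices, where $k\ge9$. The two centers cover all vertices, so $\OPT\le2$. Suppose that a persuasive scheme has cost $C\le\sqrt k/10$, and let $\eps=1/\sqrt k$.

The columns of $W$ sum to $k+2$ at the centers and to $2$ at the leaves. Hence
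\[
0\le\sigma=k\,\E[s_c+s_{c'}]+2C-(2k+2),\qquad\text{so}\qquad \E[2-s_c-s_{c'}]\le 2C/k\le\eps/5.
\]
By Markov's inequality, Lemma~\ref{lem:needy} applies. It gives $C\ge(1-\eps)\,\E N\ge\sqrt k/6$, a contradiction.
\end{proof}

\section{Upper Bounds for Weighted Graphs}\label{sec:wu}

\subsection{Approximating the individually rational optimum}
We use Tur\'an's theorem~\cite{Turan} in this form: a graph with $n$ vertices and $\ell$ edges has an independent set of size at least $n^2/(n+2\ell)$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:weighted}]
Define $p>0$ by $\tau^2=p^4n$ for the first bound, and by $\tau^2=\delta p^3n$ for the second. In both cases we must achieve cost at most $12pn$.

Let $M=\one^\top W\one\ge n$. The scheme of $V$ has level $n/M$, total slack $0$, and cost $n^2/M$. We may therefore assume that $n/M>12p$. Then $p<1/12$, $M\le n/p$, and $\tau\le\tau^2\le p^3n$.

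\emph{Step 1: a large set with little overlap.} There is a random set $J$ whose mean size $j=\E|J|$ satisfies
\[
j\ge\tau^2/p^2\qquad\text{and}\qquad\E e(J)\le pj.
\]
For the first bound, include each vertex independently with probability $p^2$. Then $j=p^2n=\tau^2/p^2$ and $\E e(J)\le p^4M\le pj$. For the second bound, the number $\ell$ of edges satisfies $M\ge\delta(n+2\ell)$. Tur\'an's theorem gives an independent set $J$ of size at least $\delta n^2/M\ge\delta pn=\tau^2/p^2$.

\emph{Step 2: a cheap scheme with a small deficit.} Let $S$ be $J$ with probability $p$ and $R$ otherwise. Then
\[
\E e(S)\le\tau^2+p^2j\le2p^2j\le2p\,\E|S|,
\]
so $S$ has level at least $1/(1+2p)\ge1-2p$. Also $\E d(S)\ge(1-p)n$. The scheme of $S$ thus has total slack at least $-3pn$. Its cost is at most $\tau+pn\le2pn$.

\emph{Step 3: covering the deficit.} The set $T=V\setminus R$ has level $\gamma\ge(n-\tau)/M\ge n/(2M)>6p$, and its scheme costs at most $\gamma n$. The vertices with signal $0$ are those of $R$, and $\one_R^\top W\one_T=d(R)-|R|-e(R)$. By Lemma~\ref{lem:round}, the total slack of this scheme is
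\[
\Delta_0=\gamma\,\E[\one_R^\top W\one_T]-\tau\ \ge\ \gamma(n-\tau-\tau^2)-\tau\ \ge\ \gamma n-3pn\ \ge\ \gamma n/2.
\]
Use the scheme of $T$ with probability $6p/\gamma$ and the scheme of $S$ otherwise. The mixture is ternary and balanced. Its total slack is at least $3pn-3pn=0$, and its cost is at most $6pn+2pn$.
\end{proof}

\subsection{Strict improvement upon full revelation}
\begin{proof}[Proof of Theorem~\ref{thm:weighted-strict}]
Let $y$ be stable with $|y|=\OPTST>\tau$. The constant scheme $s=y$ is balanced, and its total slack $\sigma$ is positive by Lemma~\ref{lem:waste}. Since $\Delta_0=\sigma>0$, one of its at most $n$ signals is $0$. The scheme of $R$ is balanced, costs at most $\tau$, has total slack at least $-n$, and adds at most one signal. Use it with probability $\sigma/(\sigma+n)$ and use $y$ otherwise. The mixture has nonnegative total slack and costs less than $|y|$.
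\end{proof}

\section{Lower Bounds for Weighted Graphs}\label{sec:wl}

Take $m$ disjoint cliques $K_1,\dots,K_m$ of size $k$, whose edges have weight $\delta\le1/2$. Call their vertices \emph{leaves}. Add two centers $c,c'$, each joined to every leaf with weight $1/2$. Join the centers to each other with weight $\omega\in[1/2,1]$. Unit effort at both centers is feasible, so $\OPTIR\le2$.

For a signal vector $s$, let $L$ be the sum of the leaves' signals, and put
\[
w=1-\frac{s_c+s_{c'}}2\in[0,1],\qquad t_j=\delta\sum_{v\in K_j}s_v .
\]
Then
\begin{equation}\label{eq:r}
r_v=t_j-w+(1-\delta)s_v\quad(v\in K_j),\qquad r_c=s_c+\omega s_{c'}+L/2-1,
\end{equation}
and symmetrically for $c'$. The key quantity is
\begin{equation}\label{eq:g}
g_j\ =\ w-2wt_j+t_j^2\ =\ (w-t_j)^2+w(1-w)\ \ge\ 0.
\end{equation}

\begin{lemma}\label{lem:square}
A persuasive scheme of cost $C$ satisfies $\E\sum_jg_j\le2C/k+\delta/2$.
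\end{lemma}
\begin{proof}
Summing~\eqref{eq:r} over all vertices gives $\sum_vr_v\le k\sum_j(t_j-w)+2|s|$. Since $\sigma\ge0$,
\begin{equation}\label{eq:first}
\E\sum_j(w-t_j)\le2C/k.
\end{equation}
Next consider $\sum_vs_vr_v$, whose expectation is $\sum_\theta\theta\Delta_\theta=0$. The leaves contribute at least $\delta^{-1}\sum_jt_j(t_j-w)$. Since $s_cr_c\ge s_cL/2-1/4$, and likewise for $c'$, the centers contribute at least $(1-w)L-1/2$. Substituting $L=\delta^{-1}\sum_jt_j$ gives
\begin{equation}\label{eq:second}
\E\sum_jt_j(t_j-2w+1)\le\delta/2.
\end{equation}
Add~\eqref{eq:first} and~\eqref{eq:second}.
\end{proof}

\begin{theorem}\label{thm:wl}
Let $q\ge25$ and $k$ be integers with $2q\le k\le q^2/2$. Take $m=q^2$, $\delta=q/k$, and $\omega=1/2$. Then every persuasive scheme costs more than
\[
\frac{kq}{100}=\frac{(n-2)^{2/3}\,\delta^{-1/3}}{100}.
\]
\end{theorem}
\begin{proof}
Suppose that a persuasive scheme has cost $C\le kq/100$. Let $\eps=1/q$, so that $2\eps\le\delta\le1/2$. By Lemma~\ref{lem:square} and the definition of $t_j$,
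\[
\E\sum_jg_j\le\frac{2q}{100}+\frac14\le\frac{3q}{100},\qquad \E\sum_jt_j\le\delta C\le\frac{q^2}{100}.
\]

\emph{Step 1: there are many needy vertices.} For a uniformly random index $j\in[m]$, we have $\E g_j\le3\eps/100$ and $\E t_j\le1/100$. By Markov's inequality, with probability at least $1-0.12-0.04$ both $g_j\le\eps/4$ and $t_j\le1/4$. On this event, $w/2\le w(1-2t_j)\le g_j\le\eps/4$, so $s_c+s_{c'}\ge2-\eps$. Lemma~\ref{lem:needy} gives $\E N\ge q/4$.

\emph{Step 2: there are few needy vertices.} Let $v\in K_j$ be needy. By~\eqref{eq:r}, $w-t_j>(1-\delta)s_v\ge(1-\eps)/2$, so $g_j\ge1/5$ by~\eqref{eq:g}. No other vertex of $K_j$ is high, since otherwise $r_v\ge(1+\delta)(1-\eps)-1\ge\delta-2\eps\ge0$. Allowing for the two centers, we get $N\le2+5\sum_jg_j$. Hence $\E N\le2+0.15q<q/4$, which contradicts Step~1.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weighted}, and of Theorem~\ref{thm:new}]
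For $k=2q$, all edges have weight $1/2$, $n=2q^3+2$, and the cost exceeds $q^2/50=\Omega(n^{2/3})$. For even $q$ and $k=q^2/2$, we have $n=q^4/2+2$, and the cost exceeds $q^3/200=\Omega(n^{3/4})$.
\end{proof}

\begin{remark}
The graph conjectured to be hard in~\cite[Appendix~C.2]{HQY} has $m=1$, $k=n-2$, $\delta=n^{-3/4}$, and $\omega=1$. The same proof covers it. Let $n$ be large, let $\eps=n^{-1/4}$, and suppose that $C\le n^{3/4}/200$. Then $\E g_1\le3\eps/200$ and $\E t_1\le1/200$, so Step~1 gives $\E N\ge n^{1/4}/4$. As in Step~2, a needy leaf $v$ forces $g_1\ge1/5$. If $h$ leaves are high, then $0>r_v\ge-\eps+\delta(h-1)(1-\eps)$, so $h\le1+2\sqrt n$. Hence $\E N\le2+5(1+2\sqrt n)\,\E g_1\le(0.15+o(1))\,n^{1/4}$, a contradiction.
\end{remark}

\end{document}
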